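# Recovering Nearly Single-Crossing Preferences From Erroneous Ballots

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electorate with single-crossing preferences casts ballots, some of which contain mistakes. The observed profile then need not be single-crossing, and one would like to recover a single-crossing profile that explains it with few mistakes. For fully-ranked ballots, with mistakes measured in swaps, this problem is NP-hard and, to our knowledge, no nontrivial approximation was known. We give a randomized polynomial-time algorithm with a polylogarithmic approximation ratio. We obtain the same guarantee for approval ballots, and for ballots with any number of grades, when either the order of the voters or the order of the candidates is supplied. Both results rest on a repair theorem for ordered binary matrices. If ignoring $\tau$ entries of an $m\times N$ matrix hides all violations of the single-crossing condition, then changing $O(\tau\log m\log N)$ entries removes them.

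## 1 Introduction

Structure in an election is valuable, but it is also fragile. A profile is single-crossing if the voters can be lined up so that opinion on any two candidates changes at most once along the line. Such profiles have transitive majority relations and admit efficient algorithms for otherwise hard voting rules [12]. However, one misplaced mark on one ballot can destroy the property, and a recognition algorithm then reports only that the model fails.

It is more informative to find the single-crossing profile that best explains the ballots. Constantinescu and Wattenhofer [6] showed how to find an exact explanation of approval ballots whenever one exists. They closed by asking how to recover preferences that are only nearly single-crossing, a question that goes back to Elkind and Lackner [11]. The difficulty is that errors cannot be corrected one at a time. Changing a ballot to agree with a second one can make it disagree with a third, and such corrections might cascade through the whole election.

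**Our Contribution.** We show that the cascade can be kept to polylogarithmic size. Consider $n$ voters and $m$ candidates, and put $\alpha=\log^3(nm)\log\log(nm)$.

- For fully-ranked ballots, we compute a single-crossing profile whose expected swap distance from the input is within a factor $O(\alpha)$ of optimal. No additional information is needed (Theorem 12).
- For approval ballots, we compute a single-crossing profile that explains them with at most $O(\alpha)$ times the optimal number of flipped approvals in expectation, given either the voter axis or the candidate axis. The same holds for arbitrary weak orders (Theorem 9).
- Underlying both is a structural result. With both axes fixed, the distance to being single-crossing is at most a polylogarithmic factor larger than the number of disjoint local violations (Theorem 7).

For arbitrary weak orders some side information is unavoidable. Without it, deciding whether the optimum is zero is NP-hard [9], which rules out every approximation ratio. That argument does not apply to approval ballots, and we do not settle the case of approval ballots with *neither* axis given.

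**Related Work.** Distances to the single-crossing domain are surveyed in [12]. For rankings, deleting the fewest voters is polynomial and deleting the fewest candidates is NP-hard [4]. Approximations for deletion appear in [10], and further measures in [15]. Lakhani, Peters and Elkind [17] study the setting where the voter axis is a known attribute, and show that minimizing swaps is NP-hard there. Faliszewski et al. [14] extend the hardness to an unknown axis and give exact algorithms that are exponential in the distance or in the number of candidates.

Written in terms of sets, the single-crossing condition is the strong separation of Leclerc and Zelevinsky [18], or the ABA-freeness of Keszegh and Pálvölgyi [16]. Relating the distance from a matrix property to the number of its violations is the subject of removal lemmas; see Alon and Ben-Eliezer [2].

We borrow several techniques. Random pivoting is due to Ailon, Charikar and Newman [1], and was used to repair metrics by Cohen-Addad et al. [5]. Our pivot step is an isotonic regression [3], rounded at a random threshold. The fact that monotone, mass-preserving maps are nonexpansive is due to Crandall and Tartar [7]. Lastly, we use the feedback set rounding of Seymour [19] and Even et al. [13].

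**Technical Overview.** We write the ballots as the columns of a binary matrix. Once both axes are fixed, being single-crossing amounts to avoiding one $2\times2$ pattern. Our repair algorithm picks a random pivot column and modifies all other columns to agree with it, each by a minimum-weight cut. All these cuts use the same random weight parameter. As a result, two columns that agreed before the step still agree after it, and expected Hamming distances between columns on the same side of the pivot do not grow. Errors may therefore move, but on average they do not multiply.

It remains to bound how much they move. We measure the disagreement of each pair of columns by a potential. No pivot increases it in expectation, and a pivot lying between the two columns decreases it. Since a few erroneous entries account for all disagreements, Cauchy–Schwarz makes the total decrease quadratic in the cost of the step. This gives the repair theorem. We then find a missing axis by a reduction to directed feedback vertex set. Finally, for rankings, we reconstruct the voter axis from swap distances, up to logarithmically many bits that we enumerate.

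## 2 Preliminaries

There are $n\ge2$ voters and $m\ge2$ candidates. A *ranking* is a linear order of the candidates. Its *top segments* are the sets of its $k$ best candidates, for $0\le k\le m$. A *ballot* is a weak order. If a ballot has $\ell$ indifference classes, its *upper sets* are the unions of its $k$ best classes, for $1\le k<\ell$. Hence a nontrivial approval ballot has one upper set, and a fully-ranked ballot has $m-1$.

The *error* of a ranking $\sigma$ as an explanation of a ballot is
$$\sum_{Y}\ \min_T |Y\triangle T|,$$
where $Y$ ranges over the upper sets of the ballot and $T$ over the top segments of $\sigma$. The error is zero exactly when $\sigma$ extends the ballot. For an approval ballot, it is the least number of approvals to flip so that $\sigma$ extends the result. The error of a profile of rankings is the sum over the voters.

A *voter axis* is a linear order of the voters, and a *candidate axis* is a linear order of the candidates. A profile of rankings *fits* a pair of axes if, whenever $a$ precedes $b$ on the candidate axis, the voters ranking $a$ above $b$ form a possibly empty prefix of the voter axis. A profile is *single-crossing* if it fits some pair of axes. This agrees with the usual definition, since the first voter's ranking can serve as the candidate axis.

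The *ballot matrix* has a row for each candidate and a column for each upper set of each voter. It has $N\le nm$ columns, which we identify with sets of rows. Given both axes, we number the rows $1,\dots,m$ along the candidate axis. We list the columns $Y_1,\dots,Y_N$ voter by voter along the voter axis.

A *violation* of an ordered pair of sets $(Y,Z)$ is a pair of rows $a<b$ with $a\in Z\setminus Y$ and $b\in Y\setminus Z$. We write $Y\to Z$ if there is none, that is, if all of $Y\setminus Z$ precedes all of $Z\setminus Y$. This relation is not transitive. A violation of the matrix is a violation of some $(Y_i,Y_j)$ with $i<j$, and it consists of four entries. A *cover* is a set of entries that meets every violation.

The construction in part (b) below is a variant of one by Elkind et al. [9].

**Lemma 1.** *Fix both axes.*

*(a) If a profile fitting the axes has error $e$, then the ballot matrix has a cover of size $e$.*

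*(b) Suppose that $Y'_1,\dots,Y'_N$ has no violations and that each voter's columns in it are nested. Then one can compute in polynomial time a profile that fits the axes and has error at most $\sum_j|Y_j\triangle Y_j'|$.*

*Proof.* (a) Replace each column by a nearest top segment of its voter's ranking. This changes $e$ entries. A remaining violation on rows $a<b$ would give a voter ranking $b$ above $a$, with the same or a later voter ranking $a$ above $b$. This is impossible, so the changed entries form a cover.

(b) For a voter $v$, let $j$ be the last column belonging to $v$ or to an earlier voter. Let $v$ rank the candidates lexicographically by membership in $Y'_j,Y'_{j-1},\dots,Y'_1$, members first, breaking remaining ties by the candidate axis.

Take $a<b$. Among the columns containing exactly one of them, those containing $a$ come first, because there are no violations. Hence the profile fits the axes.

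Now suppose a column of $v$ contains $c$ but not $c'$. The last column up to $j$ that separates $c$ and $c'$ also belongs to $v$, and by nestedness it contains $c$. So every column of $v$ is a top segment of the ranking of $v$, and the error bound follows. ∎

## 3 Agreeing With a Pivot, the Random Cut

In this section and the next, both axes are fixed. We first describe how to remove the violations between two columns.

Let $Y,Z$ be sets of rows and let $\theta\in(0,1)$. Give weight $\theta$ to each row of $Z\setminus Y$, weight $1-\theta$ to each row of $Y\setminus Z$, and weight zero to the other rows. For $0\le p\le m$, define
$$D^p=\big((Z\setminus Y)\cap[1,p]\big)\cup\big((Y\setminus Z)\cap(p,m]\big).$$
The *cut* of $(Y,Z)$ is the smallest $p$ for which $D^p$ has minimum weight. We write $D_\theta(Y,Z)$ for this set and $F_\theta(Y,Z)$ for its weight.

Say that a set of rows *resolves* $(Y,Z)$ if it meets every violation of $(Y,Z)$. Every $D^p$ does so. Conversely, every resolving set contains some $D^p$, because outside it the rows of $Y\setminus Z$ precede those of $Z\setminus Y$. Hence **$F_\theta(Y,Z)$ is the minimum weight of a resolving set**.

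Now fix a column $X$, called the *pivot*. A set $Z$ placed after the pivot is mapped to $Z'=Z\triangle D_\theta(X,Z)$. A set $Y$ placed before it is mapped to $Y'=Y\triangle D_\theta(Y,X)$. If $q$ and $p$ are the respective cuts, then
$$
Z'=\begin{cases}Z\cap X&\text{on }[1,q],\\ Z\cup X&\text{on }(q,m],\end{cases}
\qquad
Y'=\begin{cases}Y\cup X&\text{on }[1,p],\\ Y\cap X&\text{on }(p,m].\end{cases}\tag{1}
$$

For example, let $Z=\{1\}$ come after $X=\{2,3\}$. Then $Z'=\varnothing$ for $\theta<2/3$, and $Z'=\{1,2,3\}$ for $\theta>2/3$. For uniform $\theta$, the expected size of $Z'$ equals the size of $Z$. The next lemma shows that this is always so.

**Lemma 2.** *Let $Y,Z$ be arbitrary sets placed after the pivot $X$. For every $\theta\in(0,1)$:*

*(a) $X\to Z'$, and $Z'=Z$ if $X\to Z$;*

*(b) $Y\subseteq Z$ implies $Y'\subseteq Z'$;*

*(c) $Y\to Z$ implies $Y'\to Z'$.*

*Moreover, for $\theta$ uniform in $(0,1)$:*

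*(d) $\mathbb E|Z'|=|Z|$;*

*(e) $\mathbb E|Y'\setminus Z'|\le|Y\setminus Z|$.*

*The same holds for sets placed before the pivot, with $Z'\to X$ and $Z\to X$ in (a).*

*Proof.* We have $D_\theta(Y,X)=D_\theta(\overline X,\overline Y)$, and $Y\to Z$ is equivalent to $\overline Z\to\overline Y$. Complementation therefore reduces the last sentence to the rest. Part (a) follows from (1) and the minimality of the cut.

Put $w_r=\theta$ for $r\notin X$ and $w_r=1-\theta$ for $r\in X$. Up to an additive constant independent of $p$, the weight of $D^p$ for the pair $(X,Z)$ is
$$g_Z(p)=\sum_{r\le p}w_r\big([r\in Z]-[r\in X]\big).$$
Let $p_Y$ and $p_Z$ be the cuts of $(X,Y)$ and $(X,Z)$. If $p_Y<p_Z$, then $g_Z(p_Z)<g_Z(p_Y)$ and $g_Y(p_Z)\ge g_Y(p_Y)$. Subtracting gives
$$\sum_{p_Y<r\le p_Z}w_r\big([r\in Z]-[r\in Y]\big)<0.$$
Consequently,
$$p_Y<p_Z\ \Longrightarrow\ (p_Y,p_Z]\text{ contains a row of }Y\setminus Z,\tag{2}$$
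and likewise with $Y$ and $Z$ exchanged.

(b) If $Y\subseteq Z$, then (2) gives $p_Z\le p_Y$, and (1) gives $Y'\subseteq Z'$.

(c) Let $I$ be the interval of rows between the two cuts. Outside $I$, equation (1) gives $Y'\setminus Z'\subseteq Y\setminus Z$ and $Z'\setminus Y'\subseteq Z\setminus Y$. This settles the case $p_Y=p_Z$.

Suppose $p_Y<p_Z$. On $I$ we have $Z'\subseteq X\subseteq Y'$, so $Z'\setminus Y'$ avoids $I$ and is contained in $Z\setminus Y$. By (2) and $Y\to Z$, all of $Z\setminus Y$ lies after some row of $I$. Hence $Z'\setminus Y'$ lies after all of $I$, and also after all of $Y\setminus Z$. These two sets together contain $Y'\setminus Z'$, so $Y'\to Z'$.

The case $p_Z<p_Y$ is symmetric. There $Y'\setminus Z'$ avoids $I$ and is contained in $Y\setminus Z$, while $I$ contains a row of $Z\setminus Y$. So $Y'\setminus Z'$ precedes all of $I$ and all of $Z\setminus Y$, which together contain $Z'\setminus Y'$.

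(d) The function $\theta\mapsto F_\theta(X,Z)$ is a minimum of finitely many linear functions, and it tends to zero at both ends of $(0,1)$. Wherever it is differentiable, its derivative is
$$|Z\setminus Z'|-|Z'\setminus Z|=|Z|-|Z'|.$$
Integrating over $(0,1)$ proves the claim.

(e) By (b), $(Y\cap Z)'\subseteq Y'\cap Z'$. Thus $|Y'\setminus Z'|\le|Y'|-|(Y\cap Z)'|$, and the claim follows from (d). ∎

For sets on opposite sides of the pivot, violations can only disappear.

**Lemma 3.** *Let $Y$ be placed before the pivot $X$ and $Z$ after it. Every violation of $(Y',Z')$ is a violation of $(Y,Z)$ whose two rows were changed in neither $Y$ nor $Z$.*

*Proof.* Let $p,q$ be as in (1), and let $a<b$ be a violation of $(Y',Z')$. Up to row $\min(p,q)$ we have $Z'\subseteq X\subseteq Y'$, so $a>\min(p,q)$. After row $\max(p,q)$ we have $Y'\subseteq X\subseteq Z'$, so $b\le\max(p,q)$. Thus both rows lie between the cuts.

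There, either both sets were intersected with $X$, or both were united with $X$. In either case, a row on which they still differ was changed in neither. ∎

Our algorithm is now short.

> **Repair.** Initially all columns are *active*. While there is an active column, choose one uniformly at random as the pivot and make it inactive. Draw a fresh uniform $\theta\in(0,1)$, and replace every other column $Y$ by $Y'$, using this same $\theta$ for all columns.

The cuts change only at fractions with denominator at most $m$. So $\theta$ can be sampled exactly, in expected polynomial time, by revealing its binary digits as needed.

**Lemma 4.** *The output of Repair has no violations, and each voter's columns remain nested.*

*Proof.* We show inductively that inactive columns take part in no violation. For the new pivot this is Lemma 2(a). An earlier pivot already agrees with the new one, so it is unchanged. It continues to agree with the other columns by Lemmas 2(c) and 3.

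If the pivot belongs to a voter $v$, then the columns of $v$ are nested with it and do not change. Otherwise they all lie on one side of the pivot, and Lemma 2(b) applies. ∎

## 4 Errors Do Not Cascade, the Repair Theorem

We now bound the number of entries that Repair flips.

### 4.1 A Potential for Pairs of Columns

For an ordered pair $(Y,Z)$ and uniform $\theta$, define
$$\pi_r(Y,Z)=\Pr[r\in D_\theta(Y,Z)],\qquad \mu(Y,Z)=\sum_r\pi_r(Y,Z).$$
Thus $\mu(Y,Z)$ is the expected number of flips in one of the two columns when the other is the pivot. Our potential is
$$H(Y,Z)=\int_0^1\frac{F_t(Y,Z)}{t(1-t)}\,dt.$$
The denominator is chosen so that every row of $D_t(Y,Z)$ contributes at least $1$ to the integrand. Let $\kappa(Y,Z)$ be the least size of a resolving set, and put $\lambda=4(1+\ln m)$.

**Lemma 5.** *For every pair $(Y,Z)$:*

*(a) $\mu\le H\le\lambda\kappa\le\lambda\mu$;*

*(b) $\sum_{r\in W}\pi_r\ge\mu/2$ for every resolving set $W$.*

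*Proof.* (a) The first inequality follows from the observation above. The last holds because $D_\theta$ is resolving. For the middle one, note that $F_t\le\min(\kappa,\,tm,\,(1-t)m)$. Since $\kappa$ is an integer, this gives
$$H\le4\kappa\int_0^{1/2}\min(1/t,m)\,dt\le\lambda\kappa.$$

(b) We may assume $W\subseteq Y\triangle Z$. Then $Z^\circ=Z\triangle W$ satisfies $Y\to Z^\circ$. Use $Y$ as the pivot. This fixes $Z^\circ$ and maps $Z$ to $Z\triangle D_\theta$. Applying Lemma 2(e) in both directions gives $\mathbb E|D_\theta\triangle W|\le|W|$. This rearranges to $\mathbb E|D_\theta|\le2\,\mathbb E|D_\theta\cap W|$, as required. ∎

**Lemma 6.** *Let $Y,Z$ be mapped using the pivot $X$ and a uniform $\theta$. If they are on the same side of $X$, then $\mathbb E H(Y',Z')\le H(Y,Z)$. If $Y$ is before $X$ and $Z$ is after it, then*
$$\mathbb E H(Y',Z')\le H(Y,Z)-\sum_r\pi_r(Y,Z)\big(\pi_r(Y,X)+\pi_r(X,Z)\big).$$

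*Proof.* Suppose first that $Y$ and $Z$ are on the same side. Fix $t\in(0,1)$ and let $S=Z\triangle D_t(Y,Z)$. Then $Y\to S$, so $Y'\to S'$ by Lemma 2(c). Hence $Z'\triangle S'$ resolves $(Y',Z')$, which gives
$$F_t(Y',Z')\le t\,|Z'\setminus S'|+(1-t)\,|S'\setminus Z'|.$$
By Lemma 2(e), the expectation of the right side is at most
$$t\,|Z\setminus S|+(1-t)\,|S\setminus Z|=F_t(Y,Z).$$
Integrating over $t$ proves the first claim.

Now suppose they are on opposite sides. Let $R$ be the set of rows changed in $Y$ or in $Z$. By Lemma 3, the set $D_t(Y,Z)\setminus R$ resolves $(Y',Z')$, and its rows keep their weights. Integrating over $t$ gives
$$H(Y',Z')\le H(Y,Z)-\sum_{r\in R}\pi_r(Y,Z).$$
If $\pi_r(Y,Z)>0$, then $Y$ and $Z$ differ in row $r$. Only one of them then differs from $X$ there, so only that one can change. Hence $\Pr[r\in R]=\pi_r(Y,X)+\pi_r(X,Z)$ for such rows, and the claim follows. ∎

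### 4.2 Bounding the Number of Flips

**Theorem 7.** *If an $m\times N$ binary matrix has a cover of size $\tau$, then the expected number of flips made by Repair is at most $128\,(1+\ln m)\ln(N+1)\,\tau$.*

*Proof.* If $\tau=0$, nothing changes, so assume $\tau\ge1$. The cover is used only in the analysis.

*Tracking the errors.* For each active column $j$ we maintain sets $A_j\subseteq Y_j\subseteq B_j$. We call the entry $(r,j)$ *uncertain* if $r\in B_j\setminus A_j$. Initially, the uncertain entries are exactly those of the cover. In each step, $A_j$ and $B_j$ are mapped in the same way as $Y_j$, which preserves the inclusions by Lemma 2(b).

We claim the following invariant: for all active $i<j$, there are sets $P,Q$ with
$$A_i\subseteq P\subseteq B_i,\qquad A_j\subseteq Q\subseteq B_j,\qquad P\to Q.$$
It holds initially. Indeed, make the two columns equal in every row where one of them is uncertain; the other rows contain no violation. It is preserved by mapping $P$ and $Q$ along with their columns, using Lemmas 2(b), 2(c) and 3.

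The invariant implies that the rows that are uncertain in column $i$ or column $j$ resolve $(Y_i,Y_j)$. Moreover, let $U$ be the number of uncertain entries in active columns. By Lemma 2(d), $\mathbb EU\le\tau$ at every step.

*One step.* Condition on the current state, in which $s$ columns are active. All column indices below range over active columns. Abbreviate $\pi_r(Y_i,Y_j)$ to $\pi_r(i,j)$, and put
$$T=\sum_{i<j}\mu(Y_i,Y_j),\qquad \Phi=\sum_{i<j}H(Y_i,Y_j).$$
The expected number of flips in this step is $2T/s$. For each entry $(r,j)$, let
$$u^-_{rj}=\sum_{i<j}\pi_r(i,j),\qquad u^+_{rj}=\sum_{i>j}\pi_r(j,i),\qquad u_{rj}=u^-_{rj}+u^+_{rj}.$$
Then $\sum_{r,j}u_{rj}=2T$. Applying Lemma 5(b) to every pair gives
$$\sum_{(r,j)\text{ uncertain}}u_{rj}\ge T/2.\tag{3}$$

Let $\Delta$ be the expected decrease of $\Phi$. The pairs containing the pivot leave the sum, and Lemma 6 applies to all other pairs. Hence
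$$s\Delta\ge2\Phi+\sum_r\sum_{i<p<j}\pi_r(i,j)\big(\pi_r(i,p)+\pi_r(p,j)\big).$$
For fixed $r$ and $j$, the terms $\pi_r(i,j)\pi_r(p,j)$ are the products of two distinct summands of $u^-_{rj}$. Each summand is at most $1$, so these terms add up to at least $\frac12\big((u^-_{rj})^2-u^-_{rj}\big)$. The terms $\pi_r(i,j)\pi_r(i,p)$ give the same bound for $u^+_{ri}$. Using $\Phi\ge T$, we obtain
$$s\Delta\ \ge\ 2T+\sum_{r,j}\Big(\frac{u_{rj}^2}{4}-\frac{u_{rj}}2\Big)\ \ge\ T+\frac{T^2}{16U}.\tag{4}$$
The last inequality follows from (3) and Cauchy–Schwarz. If $U=0$, then $T=0$, and we read the fraction as zero.

*All steps.* Let $\varphi_k$ be the expectation of $\Phi$ before step $k$, and let $c_k=2\,\mathbb ET/s$ be the expected number of flips in that step. Note that $s=N-k+1$ is not random. By Cauchy–Schwarz, $\mathbb E[T^2/U]\ge(\mathbb ET)^2/\tau$. By Lemma 5(a), $\mathbb ET\ge\varphi_k/\lambda$. Taking expectations in (4) therefore yields
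$$\varphi_k-\varphi_{k+1}\ge\frac{c_k}{2}\Big(1+\frac{\varphi_k}{16\lambda\tau}\Big).$$
It follows that
$$\sum_kc_k\le\int_0^{\varphi_1}\frac{2\,dx}{1+x/(16\lambda\tau)}=32\lambda\tau\ln\Big(1+\frac{\varphi_1}{16\lambda\tau}\Big).$$
Finally, each entry of the cover lies in fewer than $N$ pairs of columns. So Lemma 5(a) gives $\varphi_1\le\lambda N\tau$, and the theorem follows. ∎

The entries of a maximal family of entry-disjoint violations form a cover. Hence a matrix that needs $k$ flips contains $\Omega\big(k/(\log m\log N)\big)$ entry-disjoint violations.

## 5 Finding a Missing Axis, the Case of Approval and Graded Ballots

Suppose now that only one axis is given. Let $\mathrm{OPT}$ be the least error of a profile that fits it together with some choice of the other axis. By Theorem 7, it suffices to find a second axis for which the matrix has a small cover.

We use the following result of Even et al. [13], building on Seymour [19]. Let a digraph have $\nu$ vertices, each of weight at least one. A *fractional feedback set* assigns nonnegative values to the vertices so that every directed cycle has total value at least one. Its weight is the weighted sum of the values. In polynomial time, one can find a vertex set meeting all directed cycles whose weight is $O(\log\nu\log\log\nu)$ times the least weight of a fractional feedback set.

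**Lemma 8.** *Given one axis, one can compute in polynomial time a second axis for which the ballot matrix has a cover of size $O(\log(nm)\log\log(nm))\cdot\mathrm{OPT}$.*

*Proof.* Call the voters or candidates that remain to be ordered *items*, and let there be $q$ of them. Each entry of the matrix belongs to exactly one item. Items with no entries can be placed arbitrarily, so we ignore them.

A *witness from $u$ to $v$* is a set of four entries that would form a violation if item $v$ were placed before item $u$. All its entries belong to $u$ or $v$. Since the columns of one voter are nested, the violations under any order of the items are exactly the witnesses pointing backwards.

*A linear program.* Assign a value $z_e\in[0,1]$ to each entry $e$, and let the length of a witness be the sum of its four values. Minimize $\sum_ez_e$, subject to every directed cycle of witnesses having total length at least one. The constraints can be separated by shortest path computations, so this takes polynomial time.

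Under an optimal axis, every cycle contains a backward witness. The cover from Lemma 1(a) therefore gives a feasible solution. So an optimal solution $z$ satisfies $\sum_ez_e\le\mathrm{OPT}$.

*A digraph.* Create a vertex for each item, representing all its entries. For each item $u$ and each integer $0\le k\le\log_2(8q)$, also create two vertices $u^{\rm in}_k$ and $u^{\rm out}_k$. Both represent the entries of $u$ with $z_e>2^{-k-1}$. The weight of a vertex is the number of entries it represents, and vertices of weight zero are omitted.

For each witness from $u$ to $v$, take an entry $e$ of largest value in it.

- If $z_e\le1/(8q)$, add an arc from $u$ to $v$.
- Otherwise, choose $k$ with $2^{-k-1}<z_e\le2^{-k}$. If $e$ belongs to $u$, add the path $u,u_k^{\rm out},v$. If $e$ belongs to $v$, add the path $u,v_k^{\rm in},v$.

Give value $8\cdot2^{-k}$ to the vertices with index $k$, and value zero to the items. A simple cycle of the digraph corresponds to a cycle of at most $q$ witnesses. Those represented by direct arcs have total length at most $1/2$, so the others have total length at least $1/2$. A witness routed through a vertex with index $k$ has length at most $4\cdot2^{-k}$. Hence the values form a fractional feedback set. Its weight is at most
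$$2\sum_e\ \sum_{k:\,2^{-k-1}<z_e}8\cdot2^{-k}\ \le\ 64\sum_ez_e.$$

*Rounding.* The digraph has $O(q\log q)$ vertices. Compute a feedback set by the cited result, and let $E$ be the set of entries represented by its vertices. Then $|E|$ satisfies the claimed bound.

If a witness avoids $E$, no vertex on its arc or path was deleted. So the witnesses avoiding $E$ form an acyclic relation on the items. Any topological order of this relation is an axis for which $E$ is a cover. ∎

**Theorem 9.** *There is a randomized algorithm, running in expected polynomial time, with the following guarantee. It takes approval ballots, or arbitrary weak orders, together with either a voter axis or a candidate axis. It outputs a single-crossing profile fitting that axis, with expected error $O(\alpha)\cdot\mathrm{OPT}$.*

*Proof.* Compute the other axis by Lemma 8 and run Repair. By Lemmas 4 and 1(b), the result yields a profile whose error is at most the number of flips. Theorem 7 bounds the expectation of this number. ∎

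The error of the output is easy to evaluate. So repeating the algorithm and keeping the best answer gives the same guarantee with high probability.

## 6 Fully-Ranked Ballots Need No Axis, the Main Result

We now assume that the ballots are rankings $\sigma_1,\dots,\sigma_n$. Let $d$ denote the swap distance, which counts the pairs of candidates on which two rankings disagree. Let $\mathrm{OPT}_{\rm swap}$ be the least value of $\sum_id(\sigma_i,\sigma'_i)$ over all single-crossing profiles $(\sigma'_i)$. We first compare swaps with our notion of error.

**Lemma 10.** *If $\sigma'$ has error $e$ as an explanation of the ranking $\sigma$, then $e/2\le d(\sigma,\sigma')\le2e$.*

*Proof.* Let $T_k$ and $T'_k$ be the top segments of size $k$ of the two rankings, and put $f=\sum_k|T_k\triangle T'_k|$. This is Spearman's footrule, the sum over all candidates of the absolute difference between their two positions. The Diaconis–Graham inequality [8] states that $d\le f\le2d$.

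Clearly $e\le f$. Moreover, for all $k$ and $\ell$,
$$|T'_k\triangle T'_\ell|=|k-\ell|\le|T_k\triangle T'_\ell|.$$
Hence $|T_k\triangle T'_k|\le2|T_k\triangle T'_\ell|$, and so $f\le2e$. Combining these inequalities proves the lemma. ∎

Single-crossing rankings lie on a line in the swap metric. The distance from a fixed voter locates every other voter on this line up to a sign, and the signs can be read off from a few reference voters.

**Lemma 11.** *One can compute in randomized polynomial time a list of at most $n$ voter axes with the following property. The least swap distance from the input to a profile fitting one of these axes is at most $53\,\mathrm{OPT}_{\rm swap}$ in expectation.*

*Proof.* Choose a voter $p$ uniformly at random and put $r_i=d(\sigma_i,\sigma_p)$. Sort the voters by nonincreasing $r_i$. For $0\le k\le K=\lfloor\log_2n\rfloor$, let the layer $L_k$ consist of the voters in positions $2^k,\dots,2^{k+1}-1$. The last layer may be incomplete. For $1\le k\le K$, choose a reference voter $q_k$ uniformly from $L_{k-1}$.

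For each of the $2^K\le n$ choices of signs $t_1,\dots,t_K\in\{-1,1\}$, define estimates $y_i$ as follows. The single voter of $L_0$ is $q_1$, and gets $y_{q_1}=t_1r_{q_1}$. A voter $i\in L_k$ with $k\ge1$ gets
$$y_i=\begin{cases}t_kr_i&\text{if }d(\sigma_i,\sigma_{q_k})<r_{q_k},\\-t_kr_i&\text{otherwise.}\end{cases}$$
Add to the list the order of the voters by $y_i$.

For the analysis, fix an optimal single-crossing profile $(\sigma_i^*)$ and put $e_i=d(\sigma_i,\sigma_i^*)$. Every pair of candidates swaps at most once along its axis. So there are numbers $x_i$, nondecreasing along that axis, with
$$d(\sigma_i^*,\sigma_j^*)=|x_i-x_j|,\qquad x_p=0.$$
Choose $s_i\in\{-1,1\}$ with $x_i=s_i|x_i|$, and put $\varepsilon_i=e_i+e_p$. The triangle inequality gives $|s_ir_i-x_i|\le\varepsilon_i$. Moreover, $\mathbb E\sum_i\varepsilon_i=2\,\mathrm{OPT}_{\rm swap}$.

Consider the choice $t_k=s_{q_k}$ for all $k$. Take $i\in L_k$ with $k\ge1$, and write $q=q_k$. Since $r_q\ge r_i$, we have
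$$|s_qr_q-s_ir_i|=r_q-s_qs_ir_i.$$
The observed distance $d(\sigma_i,\sigma_q)$ differs from this value by at most $2(\varepsilon_i+\varepsilon_q)$. So $i$ receives the correct sign whenever $r_i>2(\varepsilon_i+\varepsilon_q)$. Otherwise, a wrong sign adds at most $2r_i\le4(\varepsilon_i+\varepsilon_q)$ to its error. In all cases,
$$|y_i-x_i|\le5\varepsilon_i+4\varepsilon_q.$$
The voter in $L_0$ always receives the correct sign. As $|L_k|\le2|L_{k-1}|$, averaging over the references and then over $p$ gives
$$\mathbb E\sum_i|y_i-x_i|\le13\,\mathbb E\sum_i\varepsilon_i=26\,\mathrm{OPT}_{\rm swap}.$$

Now give the $\ell$-th voter in the $y$-order the $\ell$-th ranking along the optimal axis, and let $x'_i$ be the position of the ranking given to voter $i$. The resulting profile fits the $y$-order. Matching two lists of reals in sorted order minimizes the sum of absolute differences, so $\sum_i|y_i-x'_i|\le\sum_i|y_i-x_i|$. The swap distance of the new profile from the input is thus at most
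$$\sum_i\big(e_i+|x_i-x'_i|\big)\le\mathrm{OPT}_{\rm swap}+2\sum_i|y_i-x_i|.$$
Its expectation is at most $53\,\mathrm{OPT}_{\rm swap}$. ∎

We can now prove our main result.

**Theorem 12.** *There is a randomized algorithm, running in expected polynomial time, that takes $n$ rankings of $m$ candidates and outputs a single-crossing profile at expected swap distance*
$$O\big(\log^3(nm)\log\log(nm)\big)\cdot\mathrm{OPT}_{\rm swap}.$$

*Proof.* Compute the list of axes from Lemma 11. Run the algorithm of Theorem 9 for each of them, and output the profile nearest to the input in swap distance. By Lemma 10, converting between swaps and error loses a factor of two in each direction. The bound follows from Lemma 11 and Theorem 9. ∎

## 7 Conclusions and Future Work

We showed that violations of the single-crossing condition can be repaired at nearly the cost of ignoring them. This gave polylogarithmic approximations for the nearest single-crossing profile. For rankings no side information is needed, and for approval and graded ballots one axis suffices.

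The main question left open is whether approval ballots can be handled with no axis at all. By Theorem 7, it would suffice to find axes admitting a small cover. The method of Lemma 11 does not extend directly, because an approval profile can have many parts whose orientations are independent. It would also be interesting to know whether the logarithmic factors in Theorem 7 are necessary, and whether the swap distance admits a constant-factor approximation.
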